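\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An elementary proof of the doubling inequality]
{An elementary proof of the doubling inequality for Schr\"odinger equations
with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J10, 35J15, 35B60}
\keywords{Doubling inequalities, propagation of smallness, Poisson kernel}

\begin{abstract}
We give a short proof of the doubling inequality of Malinnikova and Zhu for
$\Delta u+Vu=0$ with complex $V\in L^t$, $t>d/2$. It rests on one weighted
inequality between norms on spheres, which follows from the formula for the
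Poisson kernel and the Riesz--Thorin theorem. The same argument covers all
$d\ge2$ and $d/2<t\le\infty$, and for $d\ge3$, $t<\infty$ it improves the
dependence on $\|V\|_{L^t}$. We also reprove their propagation of smallness
from sets of positive measure, by bounding the integral of $\log|u|$.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the local growth of weak solutions
$u\in W^{1,2}_{\mathrm{loc}}$ of
\begin{equation}\label{PDE}
\Delta u+Vu=0
\end{equation}
in a ball of $\mathbb R^d$, $d\ge2$, where $V\in L^t$ and $d/2<t\le\infty$.
All functions are complex-valued.

Strong unique continuation for such potentials is due to Jerison and Kenig
\cite{JK85}. Jerison \cite{J86} found a second proof, which uses Sogge's
bounds for spherical harmonics \cite{S86}. Building on it, Davey and Zhu
\cite{DZ18,DZ19} and Davey \cite{D20} bounded the order of vanishing by a
power of $\|V\|_{L^t}$. Interpolation inequalities on fixed domains, with
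explicit dependence on this norm, were proved by Dehman, Ervedoza and
Thabouti \cite{DET24} and extended in \cite{CET24,LBT26}. The frequency
function of Garofalo and Lin \cite{GL86} was adapted to the range $t\ge d$ by
Davey \cite{D25}.

Recently Malinnikova and Zhu \cite{MZ26} obtained, for every $t>d/2$, a
doubling inequality that is explicit in $\|V\|_{L^t}$ and uniform in the
center and the radius. They factor the Laplacian, prove two families of
Carleman inequalities using the theorems of Sogge and of Jerison and Kenig,
and interpolate between them. For large $t$ they use a further Carleman
inequality, with a logarithmic weight. Our aim is to prove their theorem
without these tools and without splitting into ranges of $d$ and $t$.

Fix a number $\kappa$ with $0\le\kappa<\min\{1,t-d/2\}$ and put
\begin{equation}\label{mu}
\sigma=2-\frac dt,\qquad \mu=\frac{4t}{6t-3d+2\kappa},\qquad
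A_V(B_R)=\bigl(1+R^{\sigma}\|V\|_{L^t(B_R)}\bigr)^\mu .
\end{equation}
For $t=\infty$ all exponents are understood as limits. The positive constants
$C,c$ depend only on $d,t,\kappa$ unless we indicate otherwise.

\begin{theorem}\label{th1}
Let $V\in L^t(B_R)$, and let $u\not\equiv0$ solve \eqref{PDE} in $B_R$. If
$x\in B_{R/4}$ and $0<r\le R/4$, then
\[
\|u\|_{L^2(B_{2r}(x))}\le e^{CA_V(B_R)}
\left(\frac{\|u\|_{L^2(B_R)}}{\|u\|_{L^2(B_{R/2})}}\right)^{C}
\|u\|_{L^2(B_r(x))}.
\]
\end{theorem}

The second main result of \cite{MZ26} extends a theorem of Logunov and
Malinnikova \cite{LM18} to singular potentials. We obtain it in the following
form.

\begin{theorem}\label{th2}
Let $V\in L^t(B_R)$, and let $u$ solve \eqref{PDE} in $B_R$ with $|u|\le1$.
Suppose that $|u|\le\delta$ on a set $E\subset B_{R/2}$ of positive measure.
Then for every compact $K\subset B_R$,
\[
\max_K|u|\le e^{A_V(B_R)}\delta^\alpha,\qquad \alpha=c_KR^{-d}|E|\in(0,1),
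\]
where $c_K$ depends only on $d,t,\kappa$ and $R^{-1}\dist(K,\partial B_R)$.
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{MZ26}. The exponent there
is
\[
\mu(d,t)=\frac{2dt}{(2t-d)(d+2)}\quad(t\le d),\qquad
\mu(d,t)=\min\Bigl\{\frac{2d}{d+2},\frac{2t}{3t-2d}\Bigr\}\quad(t>d),
\]
increased by an arbitrary $\varepsilon>0$ if $d=2$ and $t<\infty$. For
$t=\infty$ we have $\mu=\mu(d,t)=2/3$. For $t<\infty$, as $\kappa$ increases,
$\mu$ decreases to
\[
\mu_*=\max\Bigl\{\frac{t}{2t-d},\frac{4t}{6t-3d+2}\Bigr\}.
\]
If $t\le d$, then $\frac1t\ge\frac\sigma d$, so
$\frac1{\mu_*}=\min\{\sigma,\frac{3\sigma}4+\frac1{2t}\}
\ge\sigma(\frac34+\frac1{2d})$, whereas
$\frac1{\mu(d,t)}=\sigma(\frac12+\frac1d)$. If $d<t<\infty$, then
$\frac1{\mu_*}$ exceeds both $\frac12+\frac1d$ and $\frac32-\frac dt$. Thus
$\mu_*\le\mu(d,t)$, with strict inequality when $d\ge3$, and a suitable
$\kappa$ gives the exponent of \cite{MZ26} or a smaller one.

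The simplification comes from estimating $u$ on one sphere at a time. The
power in the weight $|x|^{-\lambda}$ can then be chosen separately for each
sphere, so a convex weight is obtained by drawing a tangent line, and
H\"older's inequality absorbs the potential. No non-resonance condition on
$\lambda$ is needed. The required bound for spherical harmonics is not an
endpoint estimate, and we read it off from the Poisson kernel at a complex
radius.

Several ingredients are borrowed. Solving the radial equation for each
spherical harmonic is the scheme of \cite{J86}, also followed in
\cite{D20,MZ26}. Passing from power weights to a convex weight by tangency
goes back to Wolff \cite{W90}, and convex weights comparable to a power of
$|x|$ appear in \cite{EVs03}. The dyadic interpolation in
Lemma~\ref{lem:sphere} is the argument of Tomas \cite{T75}, and our use of
the Poisson kernel parallels the use of Mehler's formula for the heat
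operator in \cite{EVg01}. The subdivision in Lemma~\ref{lem:good} comes from
\cite{LM18}, with the modified doubling index of \cite{MZ26}. We replace the
double induction of those papers by a single absorption.

Section~\ref{s:Carl} states the inequality on spheres and absorbs the
potential. Theorem~\ref{th1} is proved in Section~\ref{s:double} and
Theorem~\ref{th2} in Section~\ref{s:small}. Section~\ref{s:proof} proves the
inequality on spheres. Appendix~\ref{s:local} recalls two standard interior
estimates.

\section{Carleman estimates on spheres}\label{s:Carl}
\subsection{A power weight estimate for the Laplacian}
We write $\|\cdot\|_p$ for the norm in $L^p(S^{d-1})$, and
$f_s(\omega)=f(e^s\omega)$ for a function $f$ on $\mathbb R^d$. Let $t'$ be
the exponent conjugate to $t$, and set
\[
p=\frac{2t}{t+1},\quad q=\frac{2t}{t-1},\quad a=\frac{d-2\kappa}{2t},\quad
\beta=\frac{d-2+2\kappa}{2t},\quad \gamma=\frac1{t'}-\beta .
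\]
Then $p$ and $q$ are conjugate and $\frac1p=\frac1q+\frac1t$. The assumption
on $\kappa$ gives
\begin{equation}\label{exponents}
0\le a<1,\qquad 0\le\beta t'<1,\qquad 0<\gamma\le\frac\sigma2,\qquad
\frac1\mu=1-a+\frac\gamma2 .
\end{equation}

\begin{theorem}\label{th3}
Let $v$ be continuous and compactly supported in $\mathbb R^d\setminus\{0\}$,
with $\Delta v\in L^t$. Put $\eta(h)=\min\{|h|,1\}$. For all $\lambda\ge1$
and $s\in\mathbb R$,
\begin{equation}\label{power}
\|v_s\|_q\le C\lambda^{a-1}\int_{\mathbb R}\eta(s-y)^{-\beta}
e^{\lambda(s-y)}e^{2y}\|(\Delta v)_y\|_p\,dy .
\end{equation}
\end{theorem}

We prove this in Section~\ref{s:proof}, independently of
Sections~\ref{s:double} and~\ref{s:small}.

\subsection{Absorbing the potential}
Let $\varphi(s)=2s-e^s$ and $w(x)=e^{\varphi(\log|x|)}=|x|^2e^{-|x|}$.

\begin{proposition}\label{prop:V}
Let $V\in L^t(B_1)$, and let $v$ be as in Theorem~\ref{th3}, with support in
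$B_1$. Suppose that $(\Delta+V)v$ vanishes outside two annuli of the form
$\{b/2\le|x|\le b\}$. If $\tau\ge CA_V(B_1)$, then
\begin{equation}\label{CarlV}
\sup_{s<0}\|(w^{-\tau}v)_s\|_q\le
C\bigl\||x|^\sigma w^{-\tau}(\Delta+V)v\bigr\|_{L^t(B_1)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $X<\infty$ be the left-hand side, and let
$F=|x|^\sigma w^{-\tau}(\Delta+V)v$. Write $f^*(y)=e^{dy/t}\|f_y\|_t$, so
that $\|f^*\|_{L^t(-\infty,0)}=\|f\|_{L^t(B_1)}$. H\"older's inequality on
the sphere gives
\[
e^{2y}\|(\Delta v)_y\|_p\le
e^{\tau\varphi(y)}\bigl(Xe^{\sigma y}V^*(y)+CF^*(y)\bigr).
\]
Fix $s<0$ and apply \eqref{power} with $\lambda=\tau\varphi'(s)\ge\tau\ge1$.
With $h=s-y$ and $\eta=\eta(h)$, we have
\[
\varphi(y)-\varphi(s)+\varphi'(s)h=-e^y\int_0^h\xi e^\xi\,d\xi
\le-ce^y\eta^2 .
\]
Therefore
\[
\|(w^{-\tau}v)_s\|_q\le C\tau^{a-1}\int_{-\infty}^0
\eta^{-\beta}e^{-c\tau e^y\eta^2}
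\bigl(Xe^{\sigma y}V^*(y)+F^*(y)\bigr)\,dy .
\]
We use H\"older's inequality in $y$. The function $F^*$ vanishes outside two
intervals of length $\log2$, and $\beta t'<1$, so it contributes at most
$C\|F\|_{L^t}$ to the integral. The other term contributes at most
$X\|V\|_{L^t}J^{1/t'}$, where
\[
J=\int_{-\infty}^0
\bigl(\eta^{-\beta}e^{\sigma y-c\tau e^y\eta^2}\bigr)^{t'}dy .
\]
For $y\le0$ we have $e^{\sigma y-c\tau e^yh^2}\le C(1+\tau h^2)^{-\sigma}$.
Separating $|h|\le1$ from $|h|>1$, we get
\[
J\le C\int_{\mathbb R}\frac{|h|^{\gamma t'-1}\,dh}{(1+\tau h^2)^{\sigma t'}}
+\int_{\mathbb R}e^{t'(\sigma y-c\tau e^y)}\,dy
\le C\tau^{-\gamma t'/2}+C\tau^{-\sigma t'}\le C\tau^{-\gamma t'/2}.
\]
Here the powers of $\tau$ come from the substitutions
$h\mapsto\tau^{-1/2}h$ and $y\mapsto y-\log\tau$, and we used
$0<\gamma<2\sigma$. Taking the supremum over $s$ and recalling
\eqref{exponents}, we obtain
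\[
X\le C\tau^{-1/\mu}\|V\|_{L^t}X+C\|F\|_{L^t}.
\]
By the assumption on $\tau$, the first term on the right is at most $X/2$.
\end{proof}

\section{The doubling inequality}\label{s:double}
\subsection{A three-ball inequality}
Solutions are continuous by Lemma~\ref{lem:local}, and we work with their
suprema.

\begin{lemma}\label{lem:three}
There is $\Lambda=\Lambda(d,t,\kappa)\ge32$ with the following property. Let
$u$ be a bounded solution of \eqref{PDE} in $B_R$, and let
$m(r)=\sup_{B_r}|u|$. If $0<\rho\le r\le R$ and $n\ge\Lambda A_V(B_R)$ is
real, then
\begin{equation}\label{three}
m(r)\le\Bigl(\frac{\Lambda r}{\rho}\Bigr)^nm(\rho)
+\Bigl(\frac{\Lambda r}{R}\Bigr)^nm(R).
\end{equation}
\end{lemma}

\begin{proof}
Rescale to $R=2$ and put $M=\|V\|_{L^t(B_2)}$. We may assume $r\le1/4$, since
otherwise $\Lambda r\ge R$. Fix $\zeta\in C_0^\infty(B_1)$ equal to $1$ on
$B_{1/2}$, and let
\[
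v(x)=\bigl(\zeta(x)-\zeta(2x/\rho)\bigr)u(x).
\]
Then $v=u$ for $\rho/2\le|x|\le1/2$, and $(\Delta+V)v$ vanishes outside the
annuli $\Omega_b=\{b/2\le|x|\le b\}$ with $b=\rho/2$ and $b=1$. On $\Omega_b$
it is bounded by $C(b^{-1}|\nabla u|+b^{-2}|u|)$. Since
$|x|^2/4\le w\le|x|^2$ in $B_1$, the interior estimate \eqref{grad} gives
\[
\bigl\||x|^\sigma w^{-n/2}(\Delta+V)v\bigr\|_{L^t(\Omega_b)}
\le C(1+M)(4/b)^n\,m(2b).
\]
Proposition~\ref{prop:V} with $\tau=n/2$ now shows that, for
$\rho/2\le e^s\le2r$,
\[
\|u_s\|_q\le C(1+M)Y,\qquad
Y=\Bigl(\frac{16r}{\rho}\Bigr)^nm(\rho)+\Bigl(\frac{16r}{R}\Bigr)^nm(R).
\]
The same bound holds for $e^s<\rho/2$, because $m(\rho)\le Y$. As $q\ge2$,
integration in the radius yields $r^{-d/2}\|u\|_{L^2(B_{2r})}\le C(1+M)Y$.
By \eqref{sup},
\[
m(r)\le C(1+M)^{1+d/(2\sigma)}Y\le2^nY
\]
if $\Lambda$ is large enough. This proves \eqref{three}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
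For a solution in $B_R$ we write $m(x,r)=\sup_{B_r(x)\cap B_R}|u|$. We use
\eqref{three} twice: first to bound $m(x,r)$ from below, and then to double
the radius.

\begin{proposition}\label{prop:double}
Let $0<\theta<1$, and let $u$ be a bounded solution of \eqref{PDE} in $B_R$
that is not identically zero in $B_{\theta R}$. For all
$x\in\overline B_{\theta R}$ and $\rho>0$,
\[
m(x,2\rho)\le e^{C_\theta H}m(x,\rho),\qquad
H=A_V(B_R)+\log\frac{\sup_{B_R}|u|}{\sup_{B_{\theta R}}|u|},
\]
where $C_\theta=C(d,t,\kappa,\theta)$.
\end{proposition}

\begin{proof}
Normalize so that $R=1$ and $\sup_{B_1}|u|=1$. Put $R_0=1-\theta$ and
$r_0=R_0/(2\Lambda)$, and define
\[
n(x)=\Lambda A_V(B_1)+\log_2\frac2{m(x,r_0)},\qquad x\in\overline B_\theta .
\]
Suppose that $n=n(x)$ is finite, and let $\rho\le r_0$.
Lemma~\ref{lem:three} in $B_{R_0}(x)$, with $r=r_0$, gives
\[
2^{1-n}\le m(x,r_0)\le\Bigl(\frac{R_0}{2\rho}\Bigr)^nm(x,\rho)+2^{-n},
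\]
and hence
\begin{equation}\label{lower}
m(x,\rho)\ge(\rho/R_0)^n .
\end{equation}
The same lemma with $r=2\rho$ then gives
\[
m(x,2\rho)\le(2\Lambda)^n\bigl(m(x,\rho)+(\rho/R_0)^n\bigr)
\le2(2\Lambda)^nm(x,\rho).
\]
For $\rho>r_0$ we simply have $m(x,2\rho)\le1\le2^nm(x,\rho)$.

It remains to show that $n(x)\le C_\theta H$ on $\overline B_\theta$. At a
maximum point of $|u|$ on $\overline B_\theta$ we have $n(x)\le CH$ by
definition. If $n(x)$ is finite and $|x'-x|\le r_0/2$, then \eqref{lower}
gives
\[
m(x',r_0)\ge m(x,r_0/2)\ge(4\Lambda)^{-n(x)},
\]
so $n(x')\le Cn(x)$. Every point of $\overline B_\theta$ is reached from the
maximum point along a segment in at most $\lceil4/r_0\rceil$ such steps.
\end{proof}

In particular, a solution $u\not\equiv0$ in $B_R$ cannot vanish on a ball. To
see this, apply the proposition repeatedly in $B_{R'}$, with $R'<R$ close to
$R$ and $\theta$ close to $1$.

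\begin{proof}[Proof of Theorem \ref{th1}]
Let $R=1$, $A=A_V(B_1)$ and
$N=\log(\|u\|_{L^2(B_1)}/\|u\|_{L^2(B_{1/2})})$. We may assume $N<\infty$.
Apply Proposition~\ref{prop:double} in $B_{3/4}$ with $\theta=2/3$. By
\eqref{sup},
\[
\sup_{B_{3/4}}|u|\le e^{CA}\|u\|_{L^2(B_1)}\le Ce^{CA+N}\sup_{B_{1/2}}|u|,
\]
so $H\le CA+N$. Since $B_{2r}(x)\subset B_{3/4}$, two doublings and
\eqref{sup} give
\[
\|u\|_{L^2(B_{2r}(x))}\le Cr^{d/2}m(x,2r)\le e^{CH}r^{d/2}m(x,r/2)
\le e^{C(A+N)}\|u\|_{L^2(B_r(x))}.\qedhere
\]
\end{proof}

\section{Propagation of smallness}\label{s:small}
\subsection{Doubling indices and a good subcube}
In this section $u\not\equiv0$ solves \eqref{PDE} in $B_1$, $|u|\le1$, and
$N(x,r)=\log\bigl(m(x,2r)/m(x,r)\bigr)$. Cubes are closed. Let $Q_0$ be a
cube of diameter $1/16$ that meets $B_{1/2}$. For a cube $Q\subset Q_0$ with
center $x_Q$ and diameter $r_Q$, set $m_Q=m(x_Q,r_Q)$ and
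\[
A_Q=\bigl(1+r_Q^\sigma\|V\|_{L^t(B_1)}\bigr)^\mu,\qquad
\mathcal M(Q)=A_Q+\sup_{x\in Q,\ 0<r\le r_Q}N(x,r).
\]
Then $1\le\mathcal M(Q')\le\mathcal M(Q)$ for $Q'\subset Q$.
Proposition~\ref{prop:double} in $B_{4r_Q}(y)$, with $\theta=1/2$, gives
\begin{equation}\label{onepoint}
\mathcal M(Q)\le C\bigl(A_Q+N(y,2r_Q)\bigr)\qquad\text{for every }y\in Q.
\end{equation}
For $x\in Q$ we have $m(x,2r_Q)\ge m_Q$, so $j+1$ doublings give
\begin{equation}\label{descend}
m(x,2^{-j}r_Q)\ge e^{-(j+1)\mathcal M(Q)}m_Q,\qquad j=0,1,2,\dots
\end{equation}

\begin{lemma}\label{lem:good}
There are $L=2^j$ and $c_0>0$, depending only on $d,t,\kappa$, such that when
a cube $Q\subset Q_0$ is divided into $L^d$ equal subcubes, one of them,
$Q'$, satisfies
\[
\mathcal M(Q')\le\tfrac12\mathcal M(Q)\qquad\text{or}\qquad
\min_{Q'}|u|\ge c_0m_Q .
\]
\end{lemma}

\begin{proof}
We take $j$ large. The constants in this proof do not depend on $j$. Let
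$\rho=2r_Q/L$ and $y_0=x_Q$, and let $y_{i+1}$ be a maximum point of $|u|$ on
$\overline B_{2\rho}(y_i)$. Then
\[
m(y_{i+1},\rho)\ge|u(y_{i+1})|=e^{N(y_i,\rho)}m(y_i,\rho).
\]
For $i\le k=\lfloor L/(8\sqrt d)\rfloor$ the point $y_i$ lies in $Q$, and
$m(y_i,\rho)\le m_Q$. Together with \eqref{descend} at $y_0$, this gives
$\sum_{i<k}N(y_i,\rho)\le(j+1)\mathcal M(Q)$. Choose $i$ with the smallest
summand and a subcube $Q'$ containing $y_i$. We have $2r_{Q'}=\rho$ and
$A_{Q'}\le C(1+L^{-\sigma\mu}A_Q)$. By \eqref{onepoint} for $Q'$,
\[
\mathcal M(Q')\le C_1\bigl(j2^{-j}+2^{-j\sigma\mu}\bigr)\mathcal M(Q)+C_1
\le\tfrac14\mathcal M(Q)+C_1 .
\]
So the first alternative holds if $\mathcal M(Q)\ge4C_1$.

Suppose that $\mathcal M(Q)<4C_1$. The cube $Q$ contains the ball of radius
$r_Q/(2\sqrt d)$ about $x_Q$, so \eqref{descend} shows that
$\max_Q|u|\ge2c_0m_Q$ for some constant $c_0$. Since $A_Q<4C_1$, estimate
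\eqref{grad} in $B_{r_Q}(x_Q)$ bounds the oscillation of $u$ on each subcube
by $CL^{-\sigma/4}m_Q\le c_0m_Q$. A subcube containing a maximum point of
$|u|$ on $Q$ therefore satisfies the second alternative.
\end{proof}

\subsection{The logarithmic integral and the proof of Theorem \ref{th2}}
From now on $L=2^j$ is fixed as in Lemma~\ref{lem:good}.

\begin{proposition}\label{prop:log}
For every cube $Q\subset Q_0$,
\[
\frac1{|Q|}\int_Q\log\frac{m_Q}{|u|}\,dx\le C\mathcal M(Q).
\]
\end{proposition}

\begin{proof}
Fix $T>0$ and let $f_Q=\min\{T,\log(m_Q/|u|)\}$. Let $\Gamma$ be the least
number such that the mean of $f_Q$ over $Q$ is at most $\Gamma\mathcal M(Q)$
for all $Q\subset Q_0$. Then $0\le\Gamma\le T$.

Divide $Q$ into $L^d$ equal subcubes $Q'$. By \eqref{descend},
$f_Q\le(j+1)\mathcal M(Q)+f_{Q'}$ on $Q'$. Hence the mean of $f_Q$ over each
$Q'$ is at most $(C+\Gamma)\mathcal M(Q)$. Over the subcube given by
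Lemma~\ref{lem:good} it is at most $(C+\Gamma/2)\mathcal M(Q)$, because there
either $\mathcal M(Q')\le\mathcal M(Q)/2$ or $f_Q\le\log(1/c_0)$. Averaging
over the subcubes and taking the supremum over $Q$, we get
\[
\Gamma\le C+\bigl(1-\tfrac12L^{-d}\bigr)\Gamma .
\]
Thus $\Gamma\le2CL^d$, and we let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume $R=1$, $\delta<1$ and $u\not\equiv0$. Put
\[
\theta=\max\{3/4,\,1-\dist(K,\partial B_1)\},\qquad
H=A_V(B_1)-\log m(0,\theta).
\]
Proposition~\ref{prop:double} gives $N(x,r)\le C_\theta H$ for $x\in Q_0$ and
all $r>0$. Hence $\mathcal M(Q_0)\le(C_\theta+1)H$. Since
$m(x_{Q_0},2)\ge e^{-H}$, five doublings also give
$\log(1/m_{Q_0})\le(5C_\theta+1)H$. Cover $B_{1/2}$ by a bounded number of
cubes $Q_0$. By Proposition~\ref{prop:log} and the assumption $|u|\le1$,
\[
|E|\log\frac1\delta\le\int_{B_{1/2}}\log\frac1{|u|}\,dx\le C'_\theta H,
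\]
where we may take $C'_\theta>|B_{1/2}|$. With $\alpha=|E|/C'_\theta$ this
says that $m(0,\theta)\le e^{A_V(B_1)}\delta^\alpha$. Finally,
$K\subset\overline B_\theta$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:log} bounds the BMO norm of $\log|u|$ on $Q$ by
$C\mathcal M(Q)$. With the John--Nirenberg inequality it also gives a Remez
inequality of the kind proved in \cite{LM18,MZ26}: for $b>0$, the set
$\{x\in Q:|u(x)|<e^{-b}m_Q\}$ has measure at most
$Ce^{-cb/\mathcal M(Q)}|Q|$.
\end{remark}

\section{Proof of the power weight estimate}\label{s:proof}
\subsection{The Poisson kernel at a complex radius}
Let $P_k$ be the orthogonal projection onto the spherical harmonics of degree
$k$. Its kernel is continuous and bounded by a polynomial in $k$, so $P_k$
acts on $L^1(S^{d-1})$; see \cite[Chapter IV]{SW71}.

\begin{lemma}\label{lem:sphere}
For $\lambda\ge1$, $0<\eta\le1$ and $f\in L^p(S^{d-1})$,
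\[
\sum_{k\ge0}\frac{\|P_kf\|_2^2}{(k+\lambda)\bigl(1+\eta^2(k-\lambda)^2\bigr)}
\le C\lambda^{a-1}\eta^{-\beta}\|f\|_p^2 .
\]
\end{lemma}

\begin{proof}
For $|z|<1$ the operator $T_z=\sum_kz^kP_k$ is a contraction on $L^2$, and
its kernel is
\[
T_z(\omega,\omega')=\frac1{|S^{d-1}|}\,
\frac{1-z^2}{(1-ze^{i\psi})^{d/2}(1-ze^{-i\psi})^{d/2}},
\qquad\cos\psi=\omega\cdot\omega' .
\]
Indeed, this is Poisson's formula when $0\le z<1$, and both sides are
holomorphic in $z$. Write $z=re^{i\theta}$ and $D_\pm=|1-ze^{\pm i\psi}|$.
Then
\[
D_\pm\ge\max\{1-r,\,|\sin(\theta\pm\psi)|\},\qquad
|\sin\theta|\le|1-z^2|\le D_++D_- .
\]
The last two inequalities follow from
$|1-z^2|=|e^{-i\theta}-r^2e^{i\theta}|$ and from
$1-z^2=(1-ze^{i\psi})+ze^{i\psi}(1-ze^{-i\psi})$. We bound the larger of
$D_\pm$ from below by $|1-z^2|/2$ and use the first inequality for the
smaller one. This gives
\begin{equation}\label{kernel}
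|T_z(\omega,\omega')|\le C|\sin\theta|^{1-d/2}(1-r)^{\kappa-d/2}
\sum_\pm|\sin(\theta\pm\psi)|^{-\kappa}.
\end{equation}

Fix $r\in(0,1)$ and consider
\[
U=\int_{-\eta}^{\eta}\Bigl(1-\frac{|\theta|}\eta\Bigr)^2e^{-i\lambda\theta}
\,T_{re^{i\theta}}\,d\theta
=\eta\sum_{k\ge0}r^k\,\Phi\bigl(\eta(k-\lambda)\bigr)P_k,
\]
where
\[
\Phi(\xi)=\int_{-1}^1(1-|\theta|)^2e^{i\xi\theta}\,d\theta
=\frac{4(\xi-\sin\xi)}{\xi^3}\ge\frac c{1+\xi^2}.
\]
For $\ell=\eta,\eta/2,\eta/4,\dots$ let $U_\ell$ be the part of the integral
defining $U$ where $\ell/2<|\theta|\le\ell$. Since $\kappa<1$, the integral
of $|\sin|^{-\kappa}$ over any interval of length $\ell$ is at most
$C\ell^{1-\kappa}$. The contraction property and \eqref{kernel} therefore
give
\[
\|U_\ell\|_{L^2\to L^2}\le\ell,\qquad
\|U_\ell\|_{L^1\to L^\infty}\le C(1-r)^{\kappa-d/2}\ell^{\,2-d/2-\kappa}.
\]
The Riesz--Thorin theorem, with weight $1/t$ on the second bound, yields
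$\|U_\ell\|_{L^p\to L^q}\le C(1-r)^{-a}\ell^{1-\beta}$. As $\beta<1$, we can
sum over $\ell$ and obtain
\[
\sum_{k\ge0}\frac{r^k\|P_kf\|_2^2}{1+\eta^2(k-\lambda)^2}
\le\frac C\eta\langle Uf,f\rangle\le C(1-r)^{-a}\eta^{-\beta}\|f\|_p^2 .
\]
Multiply by $r^{\lambda-1}$ and integrate over $0<r<1$. The lemma follows,
because $\int_0^1r^{\lambda-1}(1-r)^{-a}\,dr\le C\lambda^{a-1}$.
\end{proof}

\subsection{The radial equation}
We now solve the equation for each spherical harmonic and sum the results
with Lemma~\ref{lem:sphere}.

\begin{proof}[Proof of Theorem \ref{th3}]
Let $g=|x|^2\Delta v$. In the coordinates $x=e^s\omega$ we have
$|x|^2\Delta=\partial_s^2+(d-2)\partial_s+\Delta_\omega$, and
$\Delta_\omega P_k=-k(k+d-2)P_k$. Thus, in the sense of distributions,
\[
(\partial_s-k)(\partial_s+k+d-2)P_kv_s=P_kg_s .
\]
The function $s\mapsto P_kv_s$ is continuous and compactly supported, and the
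right-hand side is integrable. Hence
\[
P_kv_s=\int_{\mathbb R}G_k(s-y)P_kg_y\,dy
\]
for every fundamental solution $G_k$ of this ordinary differential operator.
With $h_+=\max\{h,0\}$, we choose
\[
G_k(h)=
\begin{cases}
\displaystyle\phantom{-}e^{kh}\int_0^{h_+}e^{-(2k+d-2)\xi}\,d\xi,
&k<\lambda,\\[3mm]
\displaystyle-e^{kh}\int_{h_+}^\infty e^{-(2k+d-2)\xi}\,d\xi,&k\ge\lambda .
\end{cases}
\]
The first formula is the fundamental solution supported in $h\ge0$, and the
second differs from it by a multiple of $e^{kh}$. The quantity
$e^{-\lambda h}|G_k(h)|$ is at most $(2k)^{-1}e^{-|k-\lambda||h|}$ if
$k\ge\lambda/2$, and at most $|h|e^{-|k-\lambda||h|}$ if $k<\lambda/2$. In
the first case $k+\lambda\le3k$, and in the second
$k+\lambda\le3|k-\lambda|$. So for all $k$,
\[
|G_k(h)|\le
\frac{Ce^{\lambda h}}{(k+\lambda)\bigl(1+\eta(h)^2(k-\lambda)^2\bigr)} .
\]
Let $f\in L^2(S^{d-1})$. By the Cauchy--Schwarz inequality in $k$ and
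Lemma~\ref{lem:sphere}, applied to $g_y$ and to $f$,
\begin{align*}
|\langle v_s,f\rangle|
&\le\int_{\mathbb R}\sum_{k\ge0}|G_k(s-y)|\,\|P_kg_y\|_2\|P_kf\|_2\,dy\\
&\le C\lambda^{a-1}\|f\|_p\int_{\mathbb R}
\eta(s-y)^{-\beta}e^{\lambda(s-y)}\|g_y\|_p\,dy .
\end{align*}
Since $L^2$ is dense in $L^p$, duality gives \eqref{power}.
\end{proof}

\appendix
\section{Interior estimates}\label{s:local}
The following facts are standard. We include the argument to show that it
applies to complex $V$ and to track the constants.

\begin{lemma}\label{lem:local}
Let $u$ solve \eqref{PDE} in $B_r$, and let $M=r^\sigma\|V\|_{L^t(B_r)}$.
Then $u$ is continuous, and
\begin{gather}
\sup_{B_{3r/4}}|u|\le C(1+M)^{d/(2\sigma)}r^{-d/2}\|u\|_{L^2(B_r)},
\label{sup}\\
r^{1-d/t}\|\nabla u\|_{L^t(B_{r/2})}
+r^{\sigma/4}[u]_{C^{\sigma/4}(B_{r/2})}\le C(1+M)\sup_{B_r}|u|.
\label{grad}
\end{gather}
\end{lemma}

\begin{proof}
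Let $r=1$. We use the Calder\'on--Zygmund estimate \cite[Chapter 9]{GT}: if
$1<l<\infty$, $B'\Subset B$ are balls and $u,\Delta u\in L^l(B)$, then
\begin{equation}\label{CZ}
\|u\|_{W^{2,l}(B')}\le C(l,B',B)
\bigl(\|\Delta u\|_{L^l(B)}+\|u\|_{L^l(B)}\bigr).
\end{equation}

Suppose first that $M\le1$, and let $\chi\in C_0^\infty(B_1)$ be real and
equal to $1$ on $B_{3/4}$. Testing \eqref{PDE} with $\chi^2\overline u$ and
taking real parts, we get
\[
\|\nabla(\chi u)\|_{L^2}^2\le\|u\nabla\chi\|_{L^2}^2+\|\chi u\|_{L^q}^2 .
\]
Since $\frac12-\frac1q<\frac1d$, we also have
$\|\chi u\|_{L^q}^2\le\frac12\|\nabla(\chi u)\|_{L^2}^2+C\|\chi u\|_{L^2}^2$.
Hence $\|u\|_{L^q(B_{3/4})}\le C\|u\|_{L^2(B_1)}$. If $u\in L^m$ on a ball,
with $q\le m<\infty$, then $\Delta u\in L^l$ there, where
$\frac1l=\frac1m+\frac1t<1$. By \eqref{CZ} and the Sobolev embedding,
$u\in L^{\tilde m}$ on a smaller ball, with a corresponding bound, where
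$\frac1{\tilde m}=\max\{\frac1m-\frac\sigma{2d},0\}$. After finitely many
steps we obtain $\|u\|_{L^\infty(B_{1/2})}\le C\|u\|_{L^2(B_1)}$.

For general $M$, we apply this bound to the balls of radius
$\frac14(1+M)^{-1/\sigma}$ centered in $B_{3/4}$ and get \eqref{sup}.
Finally, \eqref{grad} follows from \eqref{CZ} and the Sobolev--Morrey
embedding, with $l=t$ if $t<\infty$ and $l=2d$ if $t=\infty$. The two
estimates, applied to small balls, show that $u$ is continuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CET24} P. Caro, S. Ervedoza and L. Thabouti,
Quantitative unique continuation for non-regular perturbations of the
Laplacian, arXiv:2411.19021.

\bibitem{D20} B. Davey, Quantitative unique continuation for Schr\"odinger
operators, \emph{J. Funct. Anal.} 279 (2020), 108566.

\bibitem{D25} B. Davey, A frequency function approach to quantitative unique
continuation for elliptic equations, arXiv:2506.19130.

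\bibitem{DZ18} B. Davey and J. Zhu, Quantitative uniqueness of solutions to
second order elliptic equations with singular potentials in two dimensions,
\emph{Calc. Var. Partial Differential Equations} 57 (2018), Paper 92.

\bibitem{DZ19} B. Davey and J. Zhu, Quantitative uniqueness of solutions to
second-order elliptic equations with singular lower order terms,
\emph{Comm. Partial Differential Equations} 44 (2019), 1217--1251.

\bibitem{DET24} B. Dehman, S. Ervedoza and L. Thabouti, $L^p$ Carleman
estimates for elliptic boundary value problems and applications to the
quantification of unique continuation, \emph{Ann. H. Lebesgue} 7 (2024).

\bibitem{EVg01} L. Escauriaza and L. Vega, Carleman inequalities and the heat
operator II, \emph{Indiana Univ. Math. J.} 50 (2001), 1149--1169.

\bibitem{EVs03} L. Escauriaza and S. Vessella, Optimal three cylinder
inequalities for solutions to parabolic equations with Lipschitz leading
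coefficients, \emph{Contemp. Math.} 333 (2003), 79--87.

\bibitem{GL86} N. Garofalo and F.-H. Lin, Monotonicity properties of
variational integrals, $A_p$ weights and unique continuation,
\emph{Indiana Univ. Math. J.} 35 (1986), 245--268.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{J86} D. Jerison, Carleman inequalities for the Dirac and Laplace
operators and unique continuation, \emph{Adv. Math.} 62 (1986), 118--134.

\bibitem{JK85} D. Jerison and C. E. Kenig, Unique continuation and absence of
positive eigenvalues for Schr\"odinger operators, with an appendix by
E. M. Stein, \emph{Ann. of Math.} 121 (1985), 463--494.

\bibitem{LBT26} K. Le Balc'h and L. Thabouti, Elliptic $L^p$ Carleman
estimates near the boundary, quantitative unique continuation, and
applications to controllability and stabilization, arXiv:2611.11410.

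\bibitem{LM18} A. Logunov and E. Malinnikova, Quantitative propagation of
smallness for solutions of elliptic equations, \emph{Proceedings of the
International Congress of Mathematicians, Rio de Janeiro 2018}, Vol.~III,
2391--2411.

\bibitem{MZ26} E. Malinnikova and J. Zhu, Doubling inequalities and
propagation of smallness for Schr\"odinger equations with singular
potentials, arXiv:2609.12192.

\bibitem{S86} C. D. Sogge, Oscillatory integrals and spherical harmonics,
\emph{Duke Math. J.} 53 (1986), 43--65.

\bibitem{SW71} E. M. Stein and G. Weiss, \emph{Introduction to Fourier
Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{T75} P. A. Tomas, A restriction theorem for the Fourier transform,
\emph{Bull. Amer. Math. Soc.} 81 (1975), 477--478.

\bibitem{W90} T. H. Wolff, Unique continuation for $|\Delta u|\le V|\nabla u|$
and related problems, \emph{Rev. Mat. Iberoamericana} 6 (1990), 155--200.

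\end{thebibliography}
\end{document}
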